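\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}

\title{Composition of Approximate Degree:\\ Partial Functions, Small Error, and Unbounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bun and Thaler, and independently Sherstov, proved that $\AND_M\circ\OR_N$ has approximate degree $\Theta(\sqrt{MN})$. Pednekar and Podder recently generalized this to $\adeg(f\circ g)=\Theta(\adeg(f)\,\adeg(g))$ for all \emph{total} Boolean functions at \emph{constant} error. We strengthen their theorem in two directions. First, we prove it for all partial functions. The upper bound requires a new construction of robust polynomials, which stay bounded on the whole solid cube. Second, for total functions and every $0\le\eps\le1/3$, we show that
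\[
\deg_\eps(f\circ g)=\Theta\big(k\cdot\deg_{\min\{1/3,\,\eps^{1/k}\}}(g)\big),\qquad\text{where }k=\deg_\eps(f).
\]
For partial functions this formula holds when $\eps\ge4^{-k}$, and it can fail at smaller error if either function is partial. Finally, we show that the constant factor in the composition theorem cannot be removed: no measure that is within a constant factor of approximate degree composes exactly.
\end{abstract}

\section{Introduction}

The approximate degree of a Boolean function is the least degree of a real polynomial that is close to the function at every input. It bounds quantum query complexity from below \cite{beals}, and it is a standard tool in communication complexity, circuit complexity and learning theory \cite{survey}. Many of the functions that arise in these areas are block compositions
\[
(f\circ g)(x_1,\dots,x_n)=f(g(x_1),\dots,g(x_n)),
\]
so one would like to read off the approximate degree of $f\circ g$ from those of $f$ and $g$.

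For a long time the test case was the two-level AND-OR tree. Bun and Thaler \cite{BT} and Sherstov \cite{sherstovandor} settled it in 2013. Tight bounds followed for $\OR_n\circ g$ with $g$ an arbitrary total function \cite{BBGK}, and for all read-once formulas \cite{ABKRT}. Further classes were handled up to logarithmic factors \cite{BBGK,CKMPSS,CKMPS}. In September 2026, Pednekar and Podder \cite{PP} proved that $\adeg(f\circ g)=\Omega(\adeg(f)\,\adeg(g))$ for all total $f$ and $g$, matching Sherstov's upper bound \cite{robust}. This paper asks how far that product rule extends.

\medskip
\noindent\textbf{Our Contributions.}
We first remove the assumption of totality (Theorem \ref{thm:partial}). The product rule holds for all partial $f$ and $g$, under the usual requirement that approximating polynomials be bounded outside the promise. More generally, $\deg_\eps(f\circ g)=\Theta(\deg_\eps(f)\,\adeg(g))$ unless $\eps$ is within $4^{-\deg_\eps(f)}$ of $0$ or $1$.

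Next, we determine $\deg_\eps(f\circ g)$ up to an absolute constant for all total functions and all $\eps\in[0,1/3]$ (Theorem \ref{thm:small}). The two ends of this range are the classical product rule for exact degree and the theorem of Pednekar and Podder. For the AND-OR tree the answer is $\Theta(\min\{MN,\sqrt{MN\ln(1/\eps)}\})$, and it remains valid for errors close to $1$. Counterexamples show that the restrictions in both theorems are needed.

Lastly, we consider compositions of unbounded depth. For quantum query complexity these are handled by the adversary bound, which characterizes the measure up to a constant and composes exactly \cite{HLS,reichardt}. We prove that approximate degree has no such characterization (Theorem \ref{thm:depth}). In fact, reordering the layers of a tree can change its approximate degree by a polynomial factor.

\section{Preliminaries}

A \emph{partial function} is a map $f:\dom f\to\bits$ with $\dom f\subseteq\bits^n$, where $-1$ stands for true. It is \emph{total} if $\dom f=\bits^n$. All Boolean functions in this paper are assumed to take both values. The domain of $f\circ g$ consists of the tuples $(x_1,\dots,x_n)\in(\dom g)^n$ with $(g(x_1),\dots,g(x_n))\in\dom f$.

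For $0\le\eps<1$, a real polynomial $p$ is an \emph{$\eps$-approximant} of $f$ if $|p-f|\le\eps$ on $\dom f$ and $|p|\le1+\eps$ on all of $\bits^n$. The least degree of an $\eps$-approximant is $\deg_\eps(f)\ge1$, and $\adeg(f)=\deg_{1/3}(f)$. For partial functions this is also called bounded approximate degree.

We identify a real function $p$ on the cube with its multilinear extension to $\mathbb C^n$. We write $p^{=j}$ for its homogeneous part of degree $j$, and $\|p\|_\infty$ for its largest absolute value on $\bits^n$, or equivalently on $[-1,1]^n$. Implied constants are absolute unless indicated otherwise.

\subsection{Duality and Two Standard Lemmas}

The $\eps$-approximants of $f$ form a box in $\mathbb R^{\bits^n}$. Separating this box from the space of low-degree polynomials gives the following well-known criterion (cf.\ \cite{directproduct}).

\begin{theorem}\label{thm:dual}
We have $\deg_\eps(f)\ge d$ if and only if some $\psi:\bits^n\to\mathbb R$ is orthogonal to all polynomials of degree less than $d$ and satisfies
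\[
\sum_x|\psi(x)|=1,\qquad \sum_{x\in\dom f}\psi(x)f(x)-\sum_{x\notin\dom f}|\psi(x)|>\eps.
\]
\end{theorem}

The next two lemmas are standard. Proofs are included in Appendix \ref{app:standard}.

\begin{lemma}\label{lem:amp}
Let $C\ge1$ and $0\le\eps<1$. Suppose that $\|p\|_\infty\le3$ and $|p-f|\le\eps$ on $\dom f$. Then some $p'$ of degree $O_C(\deg p)$ has $\|p'\|_\infty\le1$ and $|p'-f|\le\eps^C$ on $\dom f$.
\end{lemma}

\begin{lemma}\label{lem:growth}
Let $F$ be real and multilinear of degree at most $k$, with $\|F\|_\infty\le1$. If every coordinate of $z\in\mathbb C^n$ is within distance $s$ of $[-1,1]$, then $|F(z)|\le\min\{e^{k\sqrt{2s}},(2+2s)^k\}$.
\end{lemma}

\section{A Composition Theorem for Partial Functions}

Sherstov's upper bound for total functions \cite{robust} substitutes an approximant of $g$ into a polynomial for $f$ that tolerates noisy inputs. Ben-David, Bouland, Garg and Kothari \cite{BBGK} point out that this breaks down when $g$ is partial. Outside the promise, the approximant of $g$ can be far from $\pm1$, and there the robust polynomial may blow up. Their way around the problem costs a logarithmic factor. We show that nothing need be lost, in either the upper or the lower bound.

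\begin{theorem}\label{thm:partial}
Let $f$ and $g$ be partial functions, and let $k=\deg_\eps(f)$. If $4^{-k}\le\eps\le1-4^{-k}$, then
\[
\deg_\eps(f\circ g)=\Theta\big(\deg_\eps(f)\cdot\adeg(g)\big).
\]
In particular, $\adeg(f\circ g)=\Theta(\adeg(f)\,\adeg(g))$ for all partial $f$ and $g$.
\end{theorem}

\noindent\textbf{Relation to the work of Pednekar and Podder.}
Our lower bound has the same plan as theirs \cite{PP}. One averages an approximant of $f\circ g$ over distributions supported on $g^{-1}(1)$ and $g^{-1}(-1)$, and then discards the high-degree terms. Averaging over the blocks already appears in \cite{sherstovandor}. The use of an operator that records polynomial degree, built from a dual witness for $g$, is also due to \cite{PP}. They treat total inner functions and promise thresholds, and their method may well adapt to give the lower bound in Theorem \ref{thm:partial}.

The proofs differ in how the distributions are obtained. They differentiate a path of distributions and extract the squarefree part of a Taylor series. We take a geometric mean of two operators. This deals with the promise directly, and it retains the leading constant that we need in Section \ref{sec:depth}.

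\subsection{Proof Outline}

For the upper bound, we collect a sequence of approximations to the sign function into a power series $\gamma(w,y)$ in an auxiliary variable $w$. We substitute it into the outer polynomial, truncate the result in $w$, and set $w=1$. If the inputs are nearly Boolean, the series converges well beyond $w=1$, so the truncation is accurate. For arbitrary inputs, we arrange that $\gamma(w,y)$ is within $O(|1-w|^4)$ of $[-1,1]$ on the unit circle. The outer polynomial then grows by at most $\exp(O(k|1-w|^2))$. A factor $((1+w)/2)^{O(k)}$ cancels this growth without changing the value at $w=1$.

For the lower bound, we work with inner products under which multiplication by a low-degree polynomial has small norm. This property survives restriction to $\dom g$, inversion, conjugation by $g$, and geometric means. Combining these operations gives an inner product with a two-dimensional subspace on which $g$ behaves like a single variable. That subspace supplies the two distributions.

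\subsection{Bounded Robust Polynomials and the Upper Bound}

The following theorem adds boundedness to Sherstov's robustness theorem \cite{robust}.

\begin{theorem}\label{thm:robust}
Let $F:\bits^n\to[-1,1]$ have degree at most $k$, where $k\ge1$ is an integer. There is a real polynomial $Q$ of degree $O(k)$, not necessarily multilinear, such that:
\begin{enumerate}
\item[(i)] $|Q(y)|\le3$ for all $y\in[-1,1]^n$;
\item[(ii)] if $0\le\eta\le2^{-10}$ and $1-\eta\le|y_i|\le1$ for all $i$, then $|Q(y)-F(\sgn y_1,\dots,\sgn y_n)|\le\eta^k$.
\end{enumerate}
\end{theorem}

Fix a smooth function $\phi:[-1,1]\to[-1,1]$ with $\phi(y)=\sgn y$ for $|y|\ge1/2$. We need approximations to $\phi$ that converge at a polynomial rate everywhere and at an exponential rate near $\pm1$.

\begin{lemma}\label{lem:pj}
There are a constant $C_1$ and real polynomials $p_0,p_1,\dots$ with $\deg p_j\le9j$ such that
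\begin{align}
|p_j(y)-\phi(y)|&\le C_1(j+1)^{-5}&&\text{for }|y|\le1,\label{eq:slow}\\
|p_j(y)-\phi(y)|&\le C_1(128\eta)^j&&\text{for }1-\eta\le|y|\le1\text{ and }0<\eta\le2^{-10}.\label{eq:fast}
\end{align}
\end{lemma}

\begin{proof}
Since $\phi$ has five continuous derivatives, Jackson's theorem gives polynomials $J_j$ of degree at most $j$ with $|J_j-\phi|=O((j+1)^{-5})$ on $[-1,1]$. Let $\chi_j^\pm(y)$ be the probability of at least $7j$ successes in $8j$ independent trials, each with success probability $(1\pm y)/2$. Set
\[
p_j=J_j\cdot(1-\chi_j^+-\chi_j^-)+\chi_j^+-\chi_j^-.
\]
Then
\[
p_j-\phi=(J_j-\phi)(1-\chi_j^+-\chi_j^-)+\chi_j^+(1-\phi)-\chi_j^-(1+\phi).
\]
The factor $1-\phi$ vanishes for $y\ge1/2$. For $y\le1/2$, Hoeffding's inequality gives $\chi_j^+\le e^{-j/4}$. The last term is handled symmetrically, and $|1-\chi_j^+-\chi_j^-|\le1$. This proves (\ref{eq:slow}).

If $y\ge1-\eta$, then $1-\chi_j^+$ and $\chi_j^-$ both lie between $0$ and $2^{8j}(\eta/2)^j=(128\eta)^j$. This and the symmetric case prove (\ref{eq:fast}).
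\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
For $|w|<1$ and $y\in[-1,1]$, define
\begin{equation}\label{eq:gamma}
\gamma(w,y)=(1-w)^4\sum_{j\ge0}\binom{j+3}{3}p_j(y)w^j
=\phi(y)+(1-w)^4\sum_{j\ge0}\binom{j+3}{3}\big(p_j(y)-\phi(y)\big)w^j.
\end{equation}
The two expressions agree because $\sum_j\binom{j+3}3w^j=(1-w)^{-4}$. By (\ref{eq:slow}), the last series converges absolutely for $|w|\le1$. So $\gamma$ extends continuously to the closed disc, where
\[
|\gamma(w,y)-\phi(y)|\le C_2|1-w|^4
\]
for a constant $C_2$. Fix an integer $C_3\ge8\sqrt{2C_2}$. For $y\in[-1,1]^n$, put
\[
H(w,y)=\Big(\frac{1+w}{2}\Big)^{C_3k}F\big(\gamma(w,y_1),\dots,\gamma(w,y_n)\big)=\sum_{j\ge0}H_j(y)w^j.
\]
By the first expression in (\ref{eq:gamma}), the coefficient of $w^j$ in $\gamma$ is a polynomial in $y$ of degree at most $9j$. Sums and products of power series preserve this property, so $\deg H_j\le9j$. Let $S_j=H_0+\dots+H_j$ and
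\[
Q=\frac1K\sum_{j=K}^{2K-1}S_j,
\]
where $K=O(k)$ is chosen below. Then $\deg Q\le18K$.

\medskip\noindent\emph{Proof of (i).}
For $|w|=1$ we have $|(1+w)/2|^2=1-|1-w|^2/4$. Lemma \ref{lem:growth} therefore gives
\[
|H(w,y)|\le\exp\big(-C_3k|1-w|^2/8\big)\cdot\exp\big(k\sqrt{2C_2}\,|1-w|^2\big)\le1.
\]
The Fej\'er mean $\sigma_K=(S_0+\dots+S_{K-1})/K$ is the average of $H(\cdot,y)$ over the unit circle against a nonnegative kernel of total mass $1$. Hence $|\sigma_K|\le1$ for every $K$. Since $Q=2\sigma_{2K}-\sigma_K$, we get $|Q|\le3$.

\medskip\noindent\emph{Proof of (ii).}
The case $\eta=0$ follows by letting $\eta$ tend to $0$, so assume $\eta>0$. Let $r=1/(256\eta)\ge4$. By (\ref{eq:fast}), the last series in (\ref{eq:gamma}) converges at each $y_i$ for $|w|<2r$, and $|\gamma(w,y_i)|=O(r^4)$ for $|w|=r$. Thus $H(\cdot,y)$ is analytic for $|w|<2r$, and
\[
H(1,y)=F(\sgn y_1,\dots,\sgn y_n).
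\]
By Lemma \ref{lem:growth}, there is an absolute integer constant $C_4$ such that $|H(w,y)|\le r^{C_4k}$ for $|w|=r$. Cauchy's estimate gives $|H_j(y)|\le r^{C_4k-j}$, and summing the tail gives $|S_j(y)-H(1,y)|\le r^{C_4k-j}$. Take $K=(C_4+5)k$. Then $|Q(y)-H(1,y)|\le r^{-5k}\le\eta^k$, because $r^4\ge256$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $f$ and $g$ be partial functions and $k=\deg_\eps(f)$. If $0\le\eta\le2^{-10}$ and $\eta^k\le\eps-\eps^2$, then $\deg_\eps(f\circ g)=O(k\deg_\eta(g))$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:amp}, $f$ has an $\eps^2$-approximant $F$ of degree at most $k'$, where $k\le k'=O(k)$, and $g$ has an $\eta$-approximant $p$ of degree $O(\deg_\eta(g))$. Both may be taken bounded by $1$. Let $Q$ be given by Theorem \ref{thm:robust} for $F$ and $k'$. Then $Q(p(x_1),\dots,p(x_n))$ is bounded by $3$ on the cube. On the domain of $f\circ g$, its error is at most $\eps^2+\eta^k\le\eps$. Now apply Lemma \ref{lem:amp} with $C=1$.
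\end{proof}

Under the hypothesis of Theorem \ref{thm:partial},
\begin{equation}\label{eq:gap}
\eps-\eps^2\ge\tfrac12\min\{\eps,1-\eps\}\ge8^{-k}.
\end{equation}
So we may take $\eta=2^{-10}$. Lemma \ref{lem:amp} gives $\deg_\eta(g)=O(\adeg(g))$, and the upper bound in Theorem \ref{thm:partial} follows.

\subsection{Hard Distributions and the Lower Bound}\label{sec:lower}

Let $g$ be a partial function on $m$ bits, and let $\mu$ be a probability distribution on $\bits^m$ with $\mu(\dom g)>0$. Let $V_j\subseteq L^2(\mu)$ be the space of polynomials of degree at most $j$, with $V_{-1}=0$. The \emph{degree operator} $\cN$ of $\mu$ acts as multiplication by $j$ on $V_j\cap V_{j-1}^\perp$.

Let $\cH\subseteq L^2(\mu)$ consist of the functions that vanish outside $\dom g$, and let $G$ be multiplication by $g$ on $\cH$. Thus $G$ is self-adjoint and $G^2=I$. We write $M_P$ for multiplication by $P$.

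For $t>0$, call a real positive definite operator $B$ on $\cH$ \emph{$t$-admissible} if, for every $n$ and every real polynomial $P$ on $(\bits^m)^n$,
\begin{equation}\label{eq:adm}
M_PB^{\otimes n}M_P\preceq c^2B^{\otimes n},\qquad\text{where }c=e^{t\deg P}\|P\|_\infty.
\end{equation}
Equivalently, $\|(B^{\otimes n})^{1/2}M_P(B^{\otimes n})^{-1/2}\|\le c$. Here $\|P\|_\infty$ is taken over the whole cube.

\begin{fact}[{\cite[Section 4.1]{bhatia}}]\label{fact:mean}
For positive definite $A$ and $A'$, the equation $BA^{-1}B=A'$ has a unique positive definite solution, the geometric mean $B=A\#A'$. It is the largest self-adjoint $X$ for which $\left(\begin{smallmatrix}A&X\\X&A'\end{smallmatrix}\right)\succeq0$.
\end{fact}

Let $\Pi$ be the orthogonal projection onto $\cH$, and define
\begin{equation}\label{eq:AB}
A=\Pi e^{-2t\cN}\big|_{\cH},\qquad B=A\#(GA^{-1}G).
\end{equation}

\begin{lemma}\label{lem:B}
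The operator $B$ is $t$-admissible. It satisfies $B^{-1}AB^{-1}=GAG$ and $GBG=B^{-1}$. In particular, $\|B\|=\|B^{-1}\|\ge1$.
\end{lemma}

\begin{proof}
Multiplication by a variable maps $V_j$ into $V_{j+1}$ and is self-adjoint. So it connects only eigenspaces of $\cN$ whose eigenvalues differ by at most $1$. Let $\cN_n$ be the sum of the copies of $\cN$ acting on the factors of $L^2(\mu)^{\otimes n}$, and let $D=\deg P$. Then $M_P$ connects only eigenspaces of $\cN_n$ whose eigenvalues differ by at most $D$.

It follows that $w^D\,w^{\cN_n}M_Pw^{-\cN_n}$ is a polynomial in $w$. Its norm is at most $\|P\|_\infty$ when $|w|=1$, since $w^{\cN_n}$ is then unitary. The maximum principle, applied at $w=e^{-t}$, gives $\|e^{-t\cN_n}M_Pe^{t\cN_n}\|\le c$. Equivalently,
\[
M_Pe^{-2t\cN_n}M_P\preceq c^2e^{-2t\cN_n}.
\]
The subspace $\cH^{\otimes n}$ is invariant under $M_P$. Restricting both quadratic forms to it shows that $A$ is $t$-admissible.

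Taking adjoints in the norm version of (\ref{eq:adm}) shows that $A^{-1}$ is $t$-admissible. So is $A'=GA^{-1}G$, because $G^{\otimes n}$ commutes with $M_P$. By uniqueness in Fact \ref{fact:mean}, $B^{\otimes n}=A^{\otimes n}\#A'^{\otimes n}$. Hence
\[
\begin{pmatrix}c^2A^{\otimes n}&M_PB^{\otimes n}M_P\\M_PB^{\otimes n}M_P&c^2A'^{\otimes n}\end{pmatrix}
\succeq
\begin{pmatrix}M_PA^{\otimes n}M_P&M_PB^{\otimes n}M_P\\M_PB^{\otimes n}M_P&M_PA'^{\otimes n}M_P\end{pmatrix}\succeq0.
\]
Maximality in Fact \ref{fact:mean} now yields (\ref{eq:adm}) for $B$.

Inverting the equation $BA^{-1}B=GA^{-1}G$ gives the first identity. Also,
\[
(GB^{-1}G)A^{-1}(GB^{-1}G)=GB^{-1}(BA^{-1}B)B^{-1}G=GA^{-1}G.
\]
By uniqueness $GB^{-1}G=B$, which gives the second identity.
\end{proof}

\begin{lemma}\label{lem:average}
Let $B$ be any $t$-admissible operator with $GBG=B^{-1}$. Write $\|B\|=e^\lambda$, and suppose that $2\le R\le\sinh\lambda$. Then there are distributions $\nu_1$ on $g^{-1}(1)$ and $\nu_{-1}$ on $g^{-1}(-1)$ with the following property. For every real polynomial $P$ on $(\bits^m)^n$ and every integer $K\ge1$, the function
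\[
q(z)=\mathbf E_{x\sim\nu_{z_1}\times\dots\times\nu_{z_n}}[P(x)]\qquad(z\in\bits^n)
\]
is pointwise within $2\|P\|_\infty e^{t\deg P}R^{-K}$ of a polynomial of degree less than $K$.
\end{lemma}

\begin{proof}
Let $v$ be a real unit vector with $Bv=e^\lambda v$. Then $B(Gv)=e^{-\lambda}Gv$, so $v\perp Gv$. Thus $\pi=v^2\mu$ is a probability distribution on $\dom g$ with $\mathbf E_\pi[g]=0$. Set $\nu_{\pm1}=(1\pm g)\pi$. The multilinear extension of $q$ is
\[
q(z)=\mathbf E_{x\sim\pi^n}\Big[P(x)\prod_{i=1}^n\big(1+z_ig(x_i)\big)\Big].
\]
For real $\theta$, define
\[
a_\theta=\frac{e^{\lambda/2}v+e^{-\lambda/2-\ii\theta}Gv}{\sqrt2},\qquad
b_\theta=\frac{e^{-\lambda/2}v+e^{\lambda/2+\ii\theta}Gv}{\sqrt2}.
\]
Both $B^{-1/2}a_\theta$ and $B^{1/2}b_\theta$ are unit vectors. The pointwise product of $a_\theta$ and $b_\theta$ is
\[
a_\theta b_\theta=v^2\big(1+g\cosh(\lambda+\ii\theta)\big).
\]
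So if $z_i=\cosh(\lambda+\ii\theta_i)$ for all $i$, admissibility gives
\[
|q(z)|=\Big|\Big\langle\bigotimes_i\overline{a_{\theta_i}},\ M_P\bigotimes_ib_{\theta_i}\Big\rangle\Big|\le c=e^{t\deg P}\|P\|_\infty.
\]

The points $\cosh(\lambda+\ii\theta)$ form an ellipse with semi-axes $\cosh\lambda$ and $\sinh\lambda$. Since $q$ is affine in each variable, the bound extends to all $z$ whose coordinates lie in the convex hull of this ellipse. In particular, it holds whenever $\max_i|z_i|\le R$. For $z\in\bits^n$, Cauchy's estimate for $w\mapsto q(wz)$ gives $|q^{=j}(z)|\le cR^{-j}$. Summing over $j\ge K$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:partial}]
Let $\delta=2^{-32}$ and $d=\deg_{1-\delta}(g)$. By Lemma \ref{lem:amp}, $d=\Omega(\adeg(g))$. Let $\psi$ be the corresponding witness from Theorem \ref{thm:dual}. Apply (\ref{eq:AB}) with $\mu=|\psi|$ and $t=(8\ln2)/d$, so that $e^{-2td}=\sqrt\delta$. Write $\|B\|=e^\lambda$. We first show that $\lambda$ is large.

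Let $\sigma=\sgn\psi$, and let $u\in\cH$ be the indicator of $\dom g$. The witness satisfies
\[
\langle\sigma,Gu\rangle-\|1-u\|^2>1-\delta.
\]
Since $\|\sigma\|=1$ and $\|Gu\|\le1$, this implies $\|1-u\|\le\sqrt\delta$ and $\|\sigma-Gu\|\le\sqrt{2\delta}$. Moreover, $\cN1=0$ and $\sigma\perp V_{d-1}$. Therefore
\[
\|u-Au\|\le\|(I-e^{-2t\cN})(u-1)\|\le\sqrt\delta,\qquad
\|AGu\|\le\|e^{-2t\cN}\sigma\|+\sqrt{2\delta}\le(1+\sqrt2)\sqrt\delta.
\]
Lemma \ref{lem:B} gives $AB^{-1}=BGAG$. Hence
\[
e^{-\lambda}\|u\|^2\le\langle u,B^{-1}u\rangle
=\langle u-Au,B^{-1}u\rangle+\langle Bu,GAGu\rangle
\le e^\lambda\|u\|\,(2+\sqrt2)\sqrt\delta.
\]
As $\|u\|^2\ge1-\delta$, we get $e^{-2\lambda}\le4\sqrt\delta=2^{-14}$. So Lemma \ref{lem:average} applies with $R=32$.

By Lemma \ref{lem:amp}, $f\circ g$ has an $\eps^2$-approximant $P$ of degree $D=O(\deg_\eps(f\circ g))$ with $\|P\|_\infty\le1$. Its average $q$ satisfies $\|q\|_\infty\le1$, and $|q-f|\le\eps^2$ on $\dom f$. No polynomial of degree less than $k$ is within $\eps-\eps^2$ of $q$, because it would be an $\eps$-approximant of $f$. By Lemma \ref{lem:average} and (\ref{eq:gap}),
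\[
2\cdot2^{8D/d}\cdot32^{-k}>8^{-k}.
\]
Thus $8D/d>2k-1\ge k$, and $D>kd/8$.
\end{proof}

\section{Composition at Small Error}

Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ} showed that for $0\le\eps\le1/3$,
\begin{equation}\label{eq:or}
\deg_\eps(\AND_n)=\deg_\eps(\OR_n)=\Theta\big(\min\{n,\sqrt{n\ln(1/\eps)}\}\big).
\end{equation}
The example $\OR\circ\OR$ therefore rules out both $\deg_\eps(f)\deg_\eps(g)$ and $\deg_\eps(f)\,\adeg(g)$ as general formulas. The correct formula divides the error exponent by the degree of the outer approximant.

\begin{theorem}\label{thm:small}
Let $f$ and $g$ be total and $0\le\eps\le1/3$. Put $k=\deg_\eps(f)$ and $\eta=\min\{1/3,\eps^{1/k}\}$. Then
\begin{equation}\label{eq:formula}
\deg_\eps(f\circ g)=\Theta\big(\deg_\eps(f)\cdot\deg_\eta(g)\big).
\end{equation}
The upper bound also holds for partial $f$ and $g$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:small}}

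If $\eps\ge4^{-k}$, then $1/4\le\eta\le1/3$, and the claim follows from Theorem \ref{thm:partial} and Lemma \ref{lem:amp}. So assume $\eps<4^{-k}$. Then $\eta<1/4$ and $\eta^k=\eps$.

For the upper bound, note that $\eta^5\le2^{-10}$ and $\eta^{5k}=\eps^5\le\eps-\eps^2$. Corollary \ref{cor:upper} and Lemma \ref{lem:amp} give $\deg_\eps(f\circ g)=O(k\deg_{\eta^5}(g))=O(k\deg_\eta(g))$.

For the lower bound we use a tensor power of a dual witness, as in \cite{ST}. The exact degree of $f$ is at least $k$. Fixing the variables outside a monomial of maximum degree gives a function of full degree. If a function has full degree, then so does one of its two restrictions along any variable. Hence $f$ has a restriction $f'$ on $k$ variables whose top coefficient $\tau$ is nonzero. Since $f'$ is Boolean, $|\tau|\ge2^{-k}$. Since $g$ takes both values, $f'\circ g$ is a restriction of $f\circ g$.

Let $d=\deg_\eta(g)$, with witness $\psi$ from Theorem \ref{thm:dual}. Then $\psi^{\otimes k}$ has $\ell_1$ norm $1$ and is orthogonal to all polynomials of degree less than $kd$. Because $\psi$ is orthogonal to constants, only the top monomial of $f'$ contributes to the correlation:
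\[
\Big|\sum_x\psi^{\otimes k}(x)\,(f'\circ g)(x)\Big|=|\tau|\Big(\sum_y\psi(y)g(y)\Big)^k>2^{-k}\eps\ge\eps^2.
\]
Thus $\deg_{\eps^2}(f\circ g)\ge kd$, and Lemma \ref{lem:amp} gives $\deg_\eps(f\circ g)=\Omega(kd)$. \qed

\subsection{The AND-OR Tree}

The theorem of \cite{BT,sherstovandor} is the case $\eps=1/3$ of the following corollary.

\begin{corollary}\label{cor:andor}
There is a constant $C$ such that, for all $0\le\eps\le\max\{1/3,\ 1-C\log^2(2M)/M\}$,
\[
\deg_\eps(\AND_M\circ\OR_N)=\Theta\big(\min\{MN,\sqrt{MN\ln(1/\eps)}\}\big).
\]
\end{corollary}

\begin{proof}
Let $\ell=\ln(1/\eps)$ and $k=\deg_\eps(\AND_M)$. For $\eps\le1/3$, combine Theorem \ref{thm:small} with (\ref{eq:or}). If $\ell\le M$, then $k=\Theta(\sqrt{M\ell})$ and $\eta=\Theta(1)$. If $\ell>M$, then $k=\Theta(M)$ and $\ln(1/\eta)=\Theta(\ell/M)$. Both cases give the stated bound.

Equation (\ref{eq:or}) remains true for $1/3\le\eps\le1-1/n$. The lower bound is in \cite[Section 4.6]{BT}, and the upper bound is the usual Chebyshev construction. So for $\eps>1/3$ in the stated range, $k=\Theta(\sqrt{M\ell})=\Omega(\sqrt C\log(2M))$. If $C$ is large, then $4^{-k}\le1-\eps$, and Theorem \ref{thm:partial} applies.
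\end{proof}

\subsection{On the Range of the Error}

As $\eps\to1$, no formula in terms of the approximate degrees of $f$ and $g$ is possible. The functions $\AND_N$ and $\OR_N$ have the same approximate degree at every error. Yet for $N=4M^2$ and $\eps$ close enough to $1$, we have $\deg_\eps(\AND_M\circ\AND_N)=1$, while $\deg_\eps(\AND_M\circ\OR_N)=\Omega(M)$ by the Minsky--Papert theorem \cite{MP}.

At the other end, Theorem \ref{thm:partial} gives (\ref{eq:formula}) for partial functions when $\eps\ge4^{-k}$. We now show that Theorem \ref{thm:small} needs both functions to be total. The first example also shows that the threshold $2^{-\Theta(k)}$ is the right one. Both examples correct an approximate computation using a few exact factors, an idea used for exact quantum algorithms in \cite{PP,exact}.

\begin{proposition}\label{prop:fail}
Let $n\ge3$ be odd.
\begin{enumerate}
\item[(i)] There are a partial $f$ and a total $g$ such that, for $2\le s\le n^2$ and $\eps=2^{-sn}$, we have $\deg_\eps(f)=\Theta(n)$, and the product in (\ref{eq:formula}) exceeds $\deg_\eps(f\circ g)$ by a factor of $\Omega(\sqrt s)$.
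\item[(ii)] There is a partial $g$ with $\deg_0(\XOR_n\circ g)=O(\deg_0(g))$. Thus (\ref{eq:formula}) fails at $\eps=0$ by a factor of $\Omega(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For odd $n$, let $\PM_n(z)=\sum_iz_i$, defined when this sum is $\pm1$. Paturi's lower bound \cite{paturi} uses only boundedness and the values on two adjacent layers, so $\adeg(\PM_n)=\Omega(n)$.

\medskip\noindent(i) Take $f=\PM_n$ and $g=\OR_{n^2}$. Since $\Omega(n)\le k\le n$, equation (\ref{eq:or}) shows that the product in (\ref{eq:formula}) is $\Omega(n^2\sqrt s)$. We prove that $\deg_0(f\circ g)=O(n^2)$.

Let $S=\sum_ig(x_i)$, a polynomial of degree $n^2$. Let $W=S/(S^2-1)$ if $|S|\ge3$, and $W=0$ otherwise. Then $W$ is a $[-1,1]$-valued function of the $n$ bits $g(x_i)$. Theorem \ref{thm:robust}, combined with a degree-$O(n)$ approximant of $g$, gives a polynomial $\widetilde W$ of degree $O(n^2)$ with $\|\widetilde W-W\|_\infty\le2^{-10n}$. The polynomial $S-(S^2-1)\widetilde W$ equals $f\circ g$ on its domain. Elsewhere its absolute value is at most $n^22^{-10n}\le1$.

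\medskip\noindent(ii) Let $m=n^3$. For $a,b\in\bits^m$ and $\xi\in\bits$, define $g(a,b)=\xi$ if $\sum_jb_j=\xi$ and $\xi\sum_ja_j\ge m/2$.

Suppose $g$ has a $0$-approximant of degree less than $m/4$, and average it over permutations of $a$. For each $b$ with $\sum_jb_j=\xi$, the result is a polynomial in $\sum_ja_j$ that equals $\xi$ at more than $m/4$ points. It is therefore identically $\xi$. Fixing any $a$ now gives a $0$-approximant of $\PM_m$. Hence $\deg_0(g)=\Omega(m)$.

Next let $\eta=m^{-n}/n$. The expected majority of $O(\log(1/\eta))$ random coordinates of $a$ is a polynomial $p(a)$ of degree $O(n\log m)$. It is bounded by $1$, and it is within $\eta$ of $\xi$ whenever $\xi\sum_ja_j\ge m/2$. Let $\bar g(a)=\xi$ on these inputs, and $\bar g(a)=p(a)$ elsewhere. Then $\deg\bar g\le m$ and $\|\bar g-p\|_\infty\le\eta$. Let $U=\sum_jb_j$. With subscripts denoting blocks, put
\[
P=\prod_{i=1}^np_i+\sum_{i=1}^n\Big(\prod_{j<i}p_j\Big)(\bar g_i-p_i)\Big(\prod_{j>i}U_j\Big).
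\]
On the domain we have $\bar g_i=U_i=g_i$, so $P$ telescopes to $\prod_ig_i$. Also $\|P\|_\infty\le1+n\eta m^{n-1}\le2$, and $\deg P\le m+O(n^2\log m)=O(m)$. Lemma \ref{lem:amp} finishes the proof.
\end{proof}

\section{Compositions of Unbounded Depth}\label{sec:depth}

Each use of the composition theorem loses a constant factor, so the loss over many layers is exponential in the depth. For trees of AND and OR gates this loss can be avoided \cite{ABKRT}. We show that in general it cannot. Write $h^j$ for the $j$-fold composition of $h$ with itself.

\begin{theorem}\label{thm:depth}
There are total functions $f_1,f_2,f_3$ and a constant $c>1$ such that
\[
\adeg\big((f_1\circ f_2\circ f_3)^j\big)=\Omega(c^j)\cdot\adeg\big(f_1^j\circ f_2^j\circ f_3^j\big).
\]
Consequently, no measure $\Lambda$ satisfies both $\Lambda(f)=\Theta(\adeg(f))$ and $\Lambda(f\circ g)=\Lambda(f)\Lambda(g)$ for all total $f$ and $g$.
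\end{theorem}

We take $f_1=\XOR_r$ for a large constant $r$, $f_3=\AND_2$, and
\[
f_2(z)=\tfrac12(z_1z_3+z_1z_4+z_2z_3-z_2z_4).
\]
Up to relabeling, $f_2$ is the four-bit Boolean function of Ambainis \cite{ambainis}. The function $f_1^j\circ f_2^j$ has exact degree $(2r)^j$, and $f_3^j=\AND_{2^j}$. By Theorem \ref{thm:partial} and (\ref{eq:or}),
\begin{equation}\label{eq:sorted}
\adeg(f_1^j\circ f_2^j\circ f_3^j)=O\big((2\sqrt2\,r)^j\big).
\end{equation}

To bound the other ordering from below, we use the quantity $\|G\cN G-\cN\|$, in the notation of Section \ref{sec:lower}. For the uniform distribution this is the spectral sensitivity studied in \cite{ABKRT}. The next lemma, proved in Appendix \ref{app:perturb}, gains a little by perturbing the uniform distribution at one point.

\begin{lemma}\label{lem:perturb}
For $g=f_2\circ\AND_2$, there is a distribution $\mu$ on $\bits^8$ whose degree operator satisfies $\|G\cN G-\cN\|>2\sqrt2$.
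\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Apply (\ref{eq:AB}) to this $g$ and $\mu$, and write $\|B\|=e^\lambda$. Since $g$ is total, $A=e^{-2t\cN}=I-2t\cN+O(t^2)$ as $t\to0$. We also have $\|A\|\le1$ and $\|B^{-1}-I\|\le e^\lambda-1$. Lemma \ref{lem:B} then gives
\[
e^{2\lambda}-1\ge\|B^{-1}AB^{-1}-A\|=\|GAG-A\|=2t\,\|G\cN G-\cN\|+O(t^2).
\]
So we can fix $t>0$ with $\lambda/t>2\sqrt2$.

Let $h=\XOR_r\circ g$, with the distribution $\mu^r$. Multiplication by $h$ is $G^{\otimes r}$. The operator $B^{\otimes r}$ is $t$-admissible, has norm $e^{r\lambda}$, and is inverted by conjugation with $G^{\otimes r}$. Put
\[
R=\sinh(r\lambda),\qquad L=(\ln R)/t.
\]
Since $L/r\to\lambda/t$ as $r\to\infty$, we can fix $r\ge5$ with $R\ge32$ and $L>2\sqrt2\,r$.

Let $f$ be total, and let $P$ be an $\eps$-approximant of $f\circ h$, so that $\|P\|_\infty\le2$. Apply Lemma \ref{lem:average} to $h$ with $K=\lceil(\deg P)/L+j\rceil$. Provided that $\eps+4R^{-j}<1$, it yields
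\[
\deg_{\eps+4R^{-j}}(f)\le\deg_\eps(f\circ h)/L+j.
\]
For $j\ge1$, let $\eps_j=1/3+4\sum_{i\ge j}R^{-i}<1$ and $D_j=\deg_{\eps_j}(h^j)$. Taking $f=h^j$ and $\eps=\eps_{j+1}$ gives $D_{j+1}\ge L(D_j-j)$. Also $D_1\ge r$, because $h$ has a restriction equal to $\pm\XOR_r$. Therefore
\[
\adeg(h^j)\ge D_j\ge L^{j-1}\Big(r-\sum_{i\ge1}iL^{1-i}\Big)\ge L^{j-1}(r-4)\ge L^{j-1}.
\]
Comparing with (\ref{eq:sorted}) proves the first claim, with $c=L/(2\sqrt2\,r)$. An exactly multiplicative measure would give the two trees the same value, so the second claim follows.
\end{proof}

\section{Conclusion}

The product rule for the AND-OR tree holds for all partial functions. For total functions it extends, in the form (\ref{eq:formula}), all the way to zero error. It does not come from any exactly multiplicative measure. Two natural questions are not settled here.

\begin{itemize}
\item Suppose the inner functions differ. Is $\adeg(f(g_1,\dots,g_n))$ within a constant factor of the weighted approximate degree of $f$, in which the $i$th variable costs $\adeg(g_i)$? Our lower bound uses one value of $t$ for all blocks, and it does not give this when the costs vary widely.
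\item Corollary \ref{cor:andor} stops at $\eps=1-\Theta(\log^2M/M)$. What is the approximate degree of the AND-OR tree, up to a constant factor, at every larger error?
\end{itemize}

\appendix

\section{Proofs of the Standard Lemmas}\label{app:standard}

\begin{proof}[Proof of Lemma \ref{lem:amp}]
Let $y=p/(1+\eps)$. Then $|y|\le3$ on the cube. On $\dom f$ we have $0\le1-fy\le2\eps/(1+\eps)\le\sqrt\eps$.

Let $a(y)=T_5(y\sin(\pi/10))$, where $T_5(u)=16u^5-20u^3+5u$ is the Chebyshev polynomial. Since $3\sin(\pi/10)<1$, we have $|a|\le1$ on $[-3,3]$. The polynomial $a$ is odd, is concave on $[0,1]$, and has $a(1)=1$. So $y\le a(y)\le1$ on $[0,1]$. Thus $a(y)$ is bounded by $1$ on the cube and has error at most $\sqrt\eps$ on $\dom f$.

The odd polynomial $b(y)=(3y-y^3)/2$ maps $[0,1]$ into itself, and there
\[
1-b(y)=(1-y)^2(1+y/2)\le(1-y)^{3/2}.
\]
Applying $b$ a total of $\lceil\log_{3/2}(2C)\rceil$ times reduces the error to at most $\eps^C$.
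\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Write $z_i=\cos(\alpha_i+\ii\beta_i)$ with $\alpha_i,\beta_i$ real, and let $\beta=\max_i|\beta_i|$. We have
\[
\cosh\beta_i=(|z_i-1|+|z_i+1|)/2\le1+s.
\]
Hence $\beta\le\sqrt{2s}$ and $e^\beta\le2+2s$. The entire function $u\mapsto F(\dots,\cos(\alpha_i+u\beta_i),\dots)$ has exponential type at most $k\beta$ and is bounded by $1$ on the real line. By the Phragm\'en--Lindel\"of principle, its modulus at $u=\ii$ is at most $e^{k\beta}$.
\end{proof}

\section{Proof of Lemma \ref{lem:perturb}}\label{app:perturb}

All inner products in this appendix are with respect to the uniform distribution.

\paragraph{A test vector.}
On $\bits^2$, let $\alpha$ take the values $0,1,\sqrt2$ on inputs with $0,1,2$ entries equal to $-1$. Let $\beta=\AND_2\cdot\alpha$. Explicitly,
\[
\alpha=\frac{2+\sqrt2}4-\frac{\sqrt2}4(x_1+x_2)-\frac{2-\sqrt2}4x_1x_2,\qquad
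\beta=\frac{2-\sqrt2}4+\frac{\sqrt2}4(x_1+x_2)-\frac{2+\sqrt2}4x_1x_2.
\]
These functions are orthonormal. For the degree operator $\cN_0$ of the uniform distribution,
\[
\langle\alpha,\cN_0\alpha\rangle=1-\tfrac1{\sqrt2},\qquad
\langle\beta,\cN_0\beta\rangle=1+\tfrac1{\sqrt2},\qquad
\langle\alpha,\cN_0\beta\rangle=0.
\]
With subscripts denoting the four blocks, let $u=\alpha_1\alpha_2\alpha_3\alpha_4$, a unit vector. Then
\begin{equation}\label{eq:Gu}
Gu=\tfrac12(\beta_1\alpha_2\beta_3\alpha_4+\beta_1\alpha_2\alpha_3\beta_4+\alpha_1\beta_2\beta_3\alpha_4-\alpha_1\beta_2\alpha_3\beta_4).
\end{equation}
The uniform degree operator on eight bits, also written $\cN_0$, is the sum of those of the blocks. Hence
\[
\langle Gu,\cN_0Gu\rangle-\langle u,\cN_0u\rangle=4-(4-2\sqrt2)=2\sqrt2.
\]

\paragraph{Perturbing the distribution.}
Let $a=(1,-1)$, $b=(-1,-1)$ and $x^*=(a,b,a,b)$. Let $\mu_s$ give $x^*$ weight proportional to $e^{2s}$, and every other point weight proportional to $1$. Let $E$ be multiplication by the indicator of $x^*$.

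A scalar multiple of $e^{sE}$ is an isometry from $L^2(\mu_s)$ to $L^2(\mu_0)$ that commutes with $G$. It carries the degree operator of $\mu_s$ to
\[
\cN_s=\sum_{j=0}^7\big(I-\Pi_j(s)\big),
\]
where $\Pi_j(s)$ is the orthogonal projection onto $e^{sE}V_j$. Put $\Delta(s)=\langle u,(G\cN_sG-\cN_s)u\rangle$. We have $\Delta(0)=2\sqrt2$, so it suffices to prove that $\Delta'(0)>0$.

If $Y$ is the inclusion map of $V_j$, then $\Pi_j(s)=e^{sE}Y(Y^*e^{2sE}Y)^{-1}Y^*e^{sE}$. Writing $\Pi_j=\Pi_j(0)$, we obtain
\[
\Pi_j'(0)=(I-\Pi_j)E\Pi_j+\Pi_jE(I-\Pi_j).
\]
So for every real function $\varphi$ on the cube,
\[
\frac{d}{ds}\Big|_{s=0}\langle\varphi,\cN_s\varphi\rangle
=-2^{-8}\sum_{j,l}|j-l|\,\varphi^{=j}(x^*)\varphi^{=l}(x^*)
=\frac{2^{-8}}{2\pi}\int_{-\pi}^{\pi}\frac{|\varphi(e^{\ii\theta}x^*)|^2-\varphi(x^*)^2}{1-\cos\theta}\,d\theta.
\]
The last step uses Fej\'er's identity $\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos j\theta}{1-\cos\theta}\,d\theta=|j|$. Since $(Gu)(x^*)^2=u(x^*)^2$, it follows that
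\begin{equation}\label{eq:derivative}
\Delta'(0)=\frac{2^{-8}}{2\pi}\int_{-\pi}^{\pi}\frac{|(Gu)(e^{\ii\theta}x^*)|^2-|u(e^{\ii\theta}x^*)|^2}{1-\cos\theta}\,d\theta.
\end{equation}

\paragraph{The sign of the derivative.}
For $\omega=e^{\ii\theta}$ with $|\theta|<\pi$, direct substitution gives
\begin{align*}
\alpha(\omega a)&=\omega\Big(\cos\theta-\frac{\ii\sin\theta}{\sqrt2}\Big),&
\beta(\omega a)&=\omega\Big(\cos\theta+\frac{\ii\sin\theta}{\sqrt2}\Big),\\
\alpha(\omega b)&=\omega\Big(\frac{1+\cos\theta}{\sqrt2}-\ii\sin\theta\Big),&
\beta(\omega b)&=-\omega\Big(\frac{1+\cos\theta}{\sqrt2}+\ii\sin\theta\Big).
\end{align*}
None of these vanishes. The ratios $y_a=\beta(\omega a)/\alpha(\omega a)$ and $y_b=\beta(\omega b)/\alpha(\omega b)$ have modulus $1$. By (\ref{eq:Gu}),
\[
\frac{(Gu)(\omega x^*)}{u(\omega x^*)}=\frac{y_a^2+2y_ay_b-y_b^2}2=y_ay_b\big(1+\ii\operatorname{Im}(y_a/y_b)\big).
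\]
This has modulus at least $1$, so the integrand in (\ref{eq:derivative}) is nonnegative. At $\theta=\pi/2$ we have $y_a=-1$ and $y_b=(1-2\sqrt2\,\ii)/3$, so the integrand is positive near that point. Hence $\Delta'(0)>0$, and $\mu_s$ has the required property for all small $s>0$. \qed

\begin{thebibliography}{99}

\bibitem{ABKRT} S. Aaronson, S. Ben-David, R. Kothari, S. Rao, and A. Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. \emph{STOC}, 2021. arXiv:2010.12629.

\bibitem{ambainis} A. Ambainis. Polynomial degree vs.\ quantum query complexity. \emph{J. Comput. Syst. Sci.}, 2006.

\bibitem{beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 2001.

\bibitem{BBGK} S. Ben-David, A. Bouland, A. Garg, and R. Kothari. Classical lower bounds from quantum upper bounds. \emph{FOCS}, 2018. arXiv:1807.06256.

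\bibitem{bhatia} R. Bhatia. \emph{Positive Definite Matrices}. Princeton University Press, 2007.

\bibitem{BCWZ} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka. Bounds for small-error and zero-error quantum algorithms. \emph{FOCS}, 1999.

\bibitem{BT} M. Bun and J. Thaler. Dual lower bounds for approximate degree and Markov-Bernstein inequalities. \emph{ICALP}, 2013. arXiv:1302.6191.

\bibitem{survey} M. Bun and J. Thaler. Approximate degree in classical and quantum computing. \emph{Found. Trends Theor. Comput. Sci.}, 2022.

\bibitem{CKMPSS} S. Chakraborty, C. Kayal, R. Mittal, M. Paraashar, S. Sanyal, and N. Saurabh. On the composition of randomized query complexity and approximate degree. \emph{RANDOM}, 2023. arXiv:2307.03900.

\bibitem{CKMPS} S. Chakraborty, C. Kayal, R. Mittal, M. Paraashar, and N. Saurabh. Approximate degree composition for recursive functions. \emph{RANDOM}, 2024. arXiv:2407.08385.

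\bibitem{exact} G. Chiruvella, C. Kayal, R. Mittal, M. Paraashar, and N. Saurabh. Exact quantum algorithms for composed Boolean functions. arXiv:2611.16412, 2026.

\bibitem{HLS} P. H\o yer, T. Lee, and R. \v{S}palek. Negative weights make adversaries stronger. \emph{STOC}, 2007.

\bibitem{MP} M. Minsky and S. Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{paturi} R. Paturi. On the degree of polynomials that approximate symmetric Boolean functions. \emph{STOC}, 1992.

\bibitem{PP} S. Pednekar and S. Podder. A general composition theorem for approximate degree. arXiv:2609.30139, 2026.

\bibitem{reichardt} B. Reichardt. Reflections for quantum query algorithms. \emph{SODA}, 2011.

\bibitem{directproduct} A. A. Sherstov. Strong direct product theorems for quantum communication and query complexity. \emph{SIAM J. Comput.}, 2012.

\bibitem{sherstovandor} A. A. Sherstov. Approximating the AND-OR tree. \emph{Theory of Computing}, 2013.

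\bibitem{robust} A. A. Sherstov. Making polynomials robust to noise. \emph{Theory of Computing}, 2013.

\bibitem{ST} A. A. Sherstov and J. Thaler. Vanishing-error approximate degree and QMA complexity. arXiv:1909.07498, 2019.

\end{thebibliography}

\end{document}
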